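# Addition of Quantum Hermitian Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reality problem for addition on the reflection equation (RE) algebra of $U_q(\mathfrak{gl}_N)$ with real $q$, and in particular on $q$-Minkowski space. We classify the covariant algebras in which two independent Hermitian solutions of the RE add up to a third. They are labelled by pairs of angles. We prove that associativity forces the angles to add, so that no single law is associative. For any number of summands, we construct an associative addition with angles. Its algebra has classical size and a faithful $*$-representation.

## 1. Introduction.

Let $q>0$, $q\ne1$, and let $\mathcal A$ be the RE algebra of the vector representation of $U_q(\mathfrak{gl}_N)$, $N\ge2$. It is generated by the entries of a matrix $L$. The condition $L^\dagger=L$ makes it the $*$-algebra of functions on quantum Hermitian matrices. For $N=2$ this is $q$-Minkowski space [CSSW], on which the quantum Lorentz group and the dilatations act.

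To add two points, or two momenta, one needs commutation relations between two copies $X,Y$ of $L$ under which $X+Y$ satisfies the RE again. Such relations were found by Majid [M1] and Meyer [Me]. They are covariant and associative, but they contradict $X^\dagger=X$, $Y^\dagger=Y$. This is the reality problem of the $q$-Poincaré group, which goes back to [OSWZ].

The known ways around it change the question. In [M3, M4] the involution interchanges the summands, which are then no longer Hermitian. Zakrzewski [Z] takes $|q|=1$. The quantum Poincaré groups classified in [PW] do not contain the standard quantum Lorentz group with our values of $q$. To our knowledge, it has remained open whether any covariant relations allow one to add Hermitian matrices associatively for real $q$.

We first determine all addition laws for two Hermitian summands (Theorem 5.2). We assume covariance, including dilatations, independence of the summands, and that $b^*b\ne0$ for $b\ne0$. The form of the relations is not prescribed. Such laws exist, and they correspond to pairs $\alpha,\beta\in\mathbb R/\pi\mathbb Z$ with $\alpha,\beta,\alpha+\beta\neq0$. None of them is a braided tensor product of the two summands.

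We then show that in an associative sum each summand has its own angle, and the angle of a sum is the sum of the angles (Theorem 5.3). Hence the problem has no solution with one fixed law. Once angles are admitted, it has a solution for any number of summands (Theorem 4.2). The resulting algebra is a Noetherian domain with the Hilbert series of a polynomial ring, and it acts faithfully on a pre-Hilbert space.

Several ingredients are borrowed. We use the twist between the RE and Faddeev–Reshetikhin–Takhtajan (FRT) algebras [M2, DM]. For two summands, our algebra is Meyer's, with Majid's involution and other generators. Its $N=1$ analogues are the "rime" quadratic algebras of Ogievetsky and Popov [OP], related to the Cremmer–Gervais R-matrix [CG]. The functional model of Section 3 follows the ideas of [ZZ, FO]. The last step of the positivity proof is a known device, see [Po].

Section 2 fixes notation and recalls the twist. Section 3 studies RE matrices that depend on a rational function. The addition is constructed in Section 4, and Section 5 contains the classification.

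## 2. Reflection equation and twist.

### 2.1. RE matrices.

Let $V=\mathbb C^N$, and define $S\in\operatorname{End}(V\otimes V)$ by
$$S_{ij,kl}=q^{\delta_{ij}}\delta_{il}\delta_{jk}+(q-q^{-1})[i<j]\,\delta_{ik}\delta_{jl},$$
where $[i<j]$ is $1$ if $i<j$ and $0$ otherwise. This matrix is real and symmetric and satisfies the braid relation. It equals $q\Pi_+-q^{-1}\Pi_-$ for complementary orthogonal projectors $\Pi_\pm$. We put
$$\hbar=\frac{q-q^{-1}}{q+q^{-1}}.$$

For $N\times N$ matrices $X,Y$ over an algebra, set $X\circ Y=X_2SY_2$. Explicitly,
$$(X\circ Y)_{ij,kl}=q^{\delta_{ik}}X_{jk}Y_{il}+(q-q^{-1})\delta_{ik}\sum_{m>i}X_{jm}Y_{ml}.\tag{1}$$
A matrix $M$ on $V\otimes V$ has four *components* $M^{\epsilon\epsilon'}=\Pi_\epsilon M\Pi_{\epsilon'}$. We call $M^{+-}$ and $M^{-+}$ *mixed*. Since $e_N\otimes e_N\in\operatorname{Im}\Pi_+$,
$$(X\circ Y)^{++}_{NN,NN}=q\,X_{NN}Y_{NN}.\tag{2}$$

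We call $X$ an *RE matrix* if $S(X\circ X)=(X\circ X)S$, that is, if the mixed components of $X\circ X$ vanish. The algebra $\mathcal A$ is generated by a universal RE matrix $L$ and has Hilbert series $(1-t)^{-N^2}$. Over a $*$-algebra we put $(X^\dagger)_{ij}=X_{ji}^*$. Then $(X\circ Y)^\dagger=Y^\dagger\circ X^\dagger$.

### 2.2. The twist.

Let $\mathcal H=U_q(\mathfrak{gl}_N)$, with antipode $\gamma$, universal R-matrix $\mathcal R$ and vector representation $\rho$. We have $S=PR$, where $R=(\rho\otimes\rho)(\mathcal R)$ and $P$ is the flip. All modules are sums of finite dimensional weight modules.

Let $\tilde{\mathcal H}$ be the twist of $\mathcal H\otimes\mathcal H$ by the cocycle $\mathcal R_{23}$. For $N=2$ it is the quantum Lorentz algebra with dilatations. A matrix $X$ over an $\tilde{\mathcal H}$-module algebra is *covariant* if $(x\otimes y)\triangleright X=\rho(\gamma(x))X\rho(y)$.

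We use the following result of [DM, Section 4], see also [M2]. An $\mathcal H$-bimodule algebra becomes an $\tilde{\mathcal H}$-module algebra under the product
$$a\cdot b=(\mathcal R_1\triangleright a\triangleleft\mathcal R_{1'})\,(b\triangleleft\gamma(\mathcal R_2)\mathcal R_{2'}),$$
where primes distinguish copies of $\mathcal R$. This operation is a cocycle twist. It is therefore invertible, and it does not change the product of two submodules as a subspace.

Suppose that $x\triangleright T=T\rho(x)$ and $T\triangleleft x=\rho(x)T$, and likewise for $T'$. Then $T,T'$ become covariant matrices $X,X'$. The identity $\mathcal R_1\mathcal R_{1'}\otimes\mathcal R_{2'}\gamma(\mathcal R_2)=1\otimes1$ gives $X_1RX'_2=RT_1T'_2$, that is,
$$X\circ X'=S\,T_1T'_2.\tag{3}$$
So the components of $X\circ X'$ and of $T_1T_2'$ are proportional. In particular, $\mathcal A$ is the twist of the FRT algebra, which is defined by $ST_1T_2=T_1T_2S$.

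Let $W$ be the span of the entries of $T$. By quantum Schur–Weyl duality [J],
$$W^{\otimes k}=\bigoplus_{\lambda,\mu}W_{\lambda\mu}\otimes I^\lambda\otimes I^\mu,\qquad \mathcal A_k\cong\bigoplus_\lambda W_{\lambda\lambda}.\tag{4}$$
Here $\lambda,\mu$ are partitions of $k$ with at most $N$ rows. The $W_{\lambda\mu}$ are pairwise non-isomorphic simple bimodules, and the $I^\lambda$ are simple modules of the Hecke algebra. The commutant of $S_1,\dots,S_{k-1}$ in $\operatorname{End}(V^{\otimes k})$ has dimension $\dim\mathcal A_k$.

## 3. RE matrices depending on a function.

### 3.1. A functional model.

Define operators $S_i'$ and $S_i''$ on $W^{\otimes k}$ by multiplying the matrix $T_1\cdots T_k$ by $S_i$ on the left and on the right. They give two commuting actions of the Hecke algebra by bimodule maps. Put
$$C_i(u)=-\frac{(uS_i'-S_i'^{-1})(uS_i''-S_i''^{-1})}{(qu-q^{-1})(q-q^{-1}u)},\qquad g(u)=\frac{qu-q^{-1}}{q-q^{-1}u}.$$
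The operator $C_i(u)$ equals $-g(u)^{\pm1}$ on the components $\pm\pm$ and $-1$ on the mixed ones. Hence $C_i(u)C_i(u^{-1})=1$. Also $C_i(\infty)=S_i'S_i''$.

The matrix $uS-S^{-1}$ satisfies the Yang–Baxter equation with spectral parameter [J], and therefore so does $C$. Thus
$$(s_iF)(z_1,\dots,z_k)=C_i(z_i/z_{i+1})\,F(\dots,z_{i+1},z_i,\dots)$$
defines an action of the symmetric group $\mathfrak S_k$ on $W^{\otimes k}\otimes\mathbb C(z_1,\dots,z_k)$.

The direct sum over $k$ of the spaces of coinvariants is a bimodule algebra $\mathcal S$ under the tensor product. Let $\tilde{\mathcal S}$ be its twist. For $f\in\mathbb C(z)$, the matrix $T\otimes f$ over $\mathcal S$ gives a covariant matrix $L(f)$ over $\tilde{\mathcal S}$.

For $F=\sum_sf_s(z_1)f'_s(z_2)$, write $L[F]=\sum_sL(f_s)\circ L(f_s')$. For antisymmetric $F$, put
$$\partial F=\frac{z_1+z_2}{z_1-z_2}\,F.$$
Fix $h\in\mathbb C(z)^\times$, and let $E=\operatorname{span}(h,hz,\dots,hz^{n-1})$. Then $\partial$ maps antisymmetric tensors in $E\otimes E$ to symmetric ones.

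**Lemma 3.1.** *For $F\in E\otimes E$, the following relations hold in $\tilde{\mathcal S}$:*
$$\begin{aligned}L[F]^{+-}=L[F]^{-+}&=0&&\text{if $F$ is symmetric},\\ L[F\pm\hbar\,\partial F]^{\pm\pm}&=0&&\text{if $F$ is antisymmetric}.\end{aligned}\tag{5}$$

*Proof.* By (3), it suffices to check that $s_1$ acts by $-1$ on the corresponding elements of $W^{\otimes2}\otimes\mathbb C(z_1,z_2)$. For the mixed components this is clear. The function $G=F\pm\hbar\partial F$ is the product of $q^{\pm1}z_1-q^{\mp1}z_2$ and a symmetric function. Hence $G(z_1,z_2)=g(z_1/z_2)^{\pm1}G(z_2,z_1)$, as required. ∎

### 3.2. The algebras $\mathcal B(E)$.

Let $\mathcal B(E)$ be the algebra generated by the entries of matrices $L(f)$, linear in $f\in E$, subject to (5). Every $L(f)$ is an RE matrix.

**Theorem 3.2.** *The homomorphism $\mathcal B(E)\to\tilde{\mathcal S}$ is injective. The algebra $\mathcal B(E)$ is a Noetherian domain with Hilbert series $(1-t)^{-nN^2}$.*

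*Proof.* We first bound $\mathcal B(E)$ from above. Put $L^a=L(hz^a)$ and $\bar a=a-\frac{n-1}2$. For $a>b$,
$$\partial(z_1^az_2^b-z_1^bz_2^a)=z_1^az_2^b+z_1^bz_2^a+2\sum_{b<m<a}z_1^mz_2^{a+b-m}.$$
Since $(1+\hbar)/(1-\hbar)=q^2$, relations (5) give
$$L^b\circ L^a=S(L^a\circ L^b)S+\cdots,\tag{6}$$
where the dots involve only $L^m\circ L^{a+b-m}$ with $b<m<a$.

Give the generators the weights
$$\operatorname{wt}L^a_{ij}=\bigl(\bar a^2,\;-i-j,\;\bar a(j-i),\;-ij\bigr),\tag{7}$$
ordered lexicographically, and filter each homogeneous component of $\mathcal B(E)$ by weight. The dots in (6) are lower in the first coordinate. The sum over $m$ in (1) is lower in the second. We discard these terms.

The entry $(ij,kl)$ of (6) then equates $L^b_{jk}L^a_{il}$ with a positive multiple of $L^a_{il}L^b_{jk}$, up to three further terms:

- $L^a_{jl}L^b_{ik}$, present if $i<j$;
- $L^a_{ik}L^b_{jl}$, present if $k<l$;
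- $L^a_{jk}L^b_{il}$, present if both inequalities hold.

All three are lower in the third coordinate.

Next consider the entry $(ij,kl)$ of the RE for $L^a$. It equates $L^a_{ik}L^a_{jl}$ with a positive multiple of $L^a_{jl}L^a_{ik}$, up to a multiple of $L^a_{jk}L^a_{il}$. If $i\ne j$ and $k\ne l$, this extra term occurs only when $(j-i)(l-k)<0$, and it is then lower in the fourth coordinate. It is absent if $i=j$, $k>l$, or if $k=l$, $i>j$.

These cases cover all pairs of generators. So $\operatorname{gr}\mathcal B(E)$ is a quotient of a quantum affine space on $nN^2$ generators, with relations $yy'=c\,y'y$ and all $c>0$.

We now bound the image of $\mathcal B(E)$ from below, working in $\mathcal S$. Multiplication by $h(z_1)\cdots h(z_k)$ commutes with $\mathfrak S_k$, so we may take $h=1$. The symmetrizer $\sum_{s\in\mathfrak S_k}s$ factors through the coinvariants.

Let $m=(m_1\ge\dots\ge m_k)$ with $0\le m_i<n$, and let $w\in W^{\otimes k}$. Expand the symmetrization of $wz^m$ in the region $|z_1|\gg\dots\gg|z_k|$. A reduced word involves only factors $C_i(z_a/z_b)$ with $a<b$, and these have constant term $S_i'S_i''$. Hence the expansion is
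$$\Bigl(\sum_{s\in\operatorname{Stab}(m)}S'_sS''_s\Bigr)w\,z^m+\text{lexicographically lower monomials}.$$

The operator in brackets is a tensor product over the blocks of equal exponents. On a block of length $l$, its transpose is the map $x\mapsto\sum_sS_sxS_s^\dagger$ on $\operatorname{End}(V^{\otimes l})$. On the commutant of the $S_i$, this map is multiplication by the positive definite matrix $\sum_sS_sS_s^\dagger$. Its rank is therefore at least $\dim\mathcal A_l$.

Different $m$ give different leading monomials. So the Hilbert series of the image is at least that of $\mathcal A^{\otimes n}$.

The two bounds agree. Thus the map is injective, and $\operatorname{gr}\mathcal B(E)$ is the whole quantum affine space, which is a Noetherian domain. ∎

We regard $\mathcal B(E)$ as a module subalgebra of $\tilde{\mathcal S}$. The case $n=1$ shows that $L(f)$ generates a copy $\mathcal A(f)$ of $\mathcal A$ for every $f\ne0$.

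**Lemma 3.3.** *Let $n=2$, and let $\varphi\ne\psi$ have modulus one. Then*
$$\mathcal B(E)=\mathcal A\bigl(h(z-\varphi)\bigr)\,\mathcal A\bigl(h(z-\psi)\bigr).$$

*Proof.* We work in the untwisted algebra $B\subset\mathcal S$, with $h=1$. Write $T(f)=T\otimes f$, and let $U_\varphi$ be the span of the entries of $T(z-\varphi)$. By induction on the degree, it suffices to prove that $B_k=U_\varphi B_{k-1}+B_{k-1}U_\psi$ for $k\ge1$.

For a word $\nu\in\{0,1\}^k$, let $M_\nu$ be the matrix $T_1(z^{\nu_1})\cdots T_k(z^{\nu_k})$ with entries reduced modulo the right-hand side. By (3) and (6),
$$M_{\dots01\dots}=S_iM_{\dots10\dots}S_i,\qquad M_{1\dots}=\varphi M_{0\dots},\qquad M_{\dots1}=\psi M_{\dots0}.$$
The matrix $M_{0\dots0}$ commutes with all $S_i$. Moving a single $1$ from the first place to the last gives
$$(\varphi J-\psi)M_{0\dots0}=0,\qquad J=S_{k-1}\cdots S_1S_1\cdots S_{k-1}.$$
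The matrix $J$ is positive definite, and $\psi/\varphi$ is not a positive number. So $M_{0\dots0}=0$.

In any other word we can move a $1$ to the first place and then replace it by $0$. Induction on the number of ones gives $M_\nu=0$ for all $\nu$. ∎

### 3.3. Involution and positivity.

Put $f^\sharp(z)=\overline{f(1/\bar z)}$, and suppose that $h^\sharp=z^{n-1}h$. Then $E^\sharp=E$.

**Theorem 3.4.** *The rule $L(f)^\dagger=L(f^\sharp)$ makes $\mathcal B(E)$ a $*$-algebra. It has a faithful $*$-representation on a pre-Hilbert space.*

*Proof.* The rule sends $L[F]$ to $L[F^\sharp(z_2,z_1)]$ and interchanges the two mixed components. Since $(\partial F)^\sharp=-\partial(F^\sharp)$, it preserves (5).

On generators we have $(L^a_{ij})^*=L^{n-1-a}_{ji}$, so the involution preserves the weights (7). In $\operatorname{gr}\mathcal B(E)$, with its monomial basis $y^m$, the element $(y^m)^*y^{m'}$ is a positive multiple of $y^{\pi m+m'}$. Here $\pi$ is the involutive permutation of the generators.

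We claim that $\sum_sb_s^*b_s\ne0$ for any nonzero $b_s\in\mathcal B(E)_k$. Passing to the parts of highest weight, we may argue in $\operatorname{gr}\mathcal B(E)$. Let $v$ be the lexicographic maximum of $m+\pi m$ over the monomials $y^m$ occurring in the $b_s$. Suppose that $\pi m+m'=v$ for two such monomials. Then
$$(m+\pi m)+(m'+\pi m')=2v.$$
Both summands must equal $v$, and so $m'=m$. Hence the coefficient of $y^v$ in $\sum_sb_s^*b_s$ is positive, which proves the claim.

Fix a norm on $\mathcal B(E)_k$. The convex hull of $\{b^*b:\|b\|=1\}$ is compact, and by the claim it does not contain $0$. So there is a Hermitian functional $\ell_k$ on $\mathcal B(E)_{2k}$ with $\ell_k(b^*b)>0$ for all $0\ne b\in\mathcal B(E)_k$.

Let $\omega=\sum_kc_k\ell_k$, extended by zero in odd degrees. In the form $\omega(b^*b')$ on $\mathcal B(E)_{\le k}$, the constant $c_k$ enters only the last diagonal block. We may therefore choose $c_0,c_1,\dots$ successively so large that the form is positive definite. Left multiplication is then a faithful $*$-representation. ∎

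## 4. Addition with angles.

Let $\alpha,\beta\in\mathbb R/\pi\mathbb Z$ with $\alpha,\beta,\alpha+\beta\ne0$. Put
$$Q_{\alpha\beta}(X,Y)=\cot\alpha\;X\circ X+\cot\beta\;Y\circ Y-\cot(\alpha+\beta)\,(X+Y)\circ(X+Y).$$

**Definition 4.1.** A pair of matrices $(X,Y)$ *has angles* $(\alpha,\beta)$ if $X$, $Y$ and $X+Y$ are RE matrices and
$$(X\circ Y-Y\circ X)^{\pm\pm}=\pm\mathrm i\hbar\,Q_{\alpha\beta}(X,Y)^{\pm\pm}.\tag{8}$$

Take angles $\alpha_1,\dots,\alpha_n$ such that the partial sums $\theta_0=0$, $\theta_j=\alpha_1+\dots+\alpha_j$ are distinct modulo $\pi$. For example, all $\alpha_j$ may equal one irrational multiple of $\pi$.

Let $\mathcal B(\alpha_1,\dots,\alpha_n)$ be generated by the entries of matrices $Z^1,\dots,Z^n$. Write $Z^{ij}=Z^{i+1}+\dots+Z^j$. The defining relations are that each $Z^{ij}$ is an RE matrix, and that $(Z^{ij},Z^{jk})$ has angles $(\theta_j-\theta_i,\theta_k-\theta_j)$ for $i<j<k$.

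**Theorem 4.2.** *The algebra $\mathcal B=\mathcal B(\alpha_1,\dots,\alpha_n)$ is an $\tilde{\mathcal H}$-module algebra and a $*$-algebra in which the $Z^j$ are covariant and Hermitian. Moreover:*

1. *Every nonzero real linear combination of the $Z^j$ is an RE matrix and generates a copy of $\mathcal A$.*
2. *The multiplication map $\mathcal A^{\otimes n}\to\mathcal B$ given by $Z^1,\dots,Z^n$ is bijective.*
3. *For $i_0<\dots<i_m$, the matrices $Z^{i_0i_1},\dots,Z^{i_{m-1}i_m}$ generate a copy of $\mathcal B(\theta_{i_1}-\theta_{i_0},\dots,\theta_{i_m}-\theta_{i_{m-1}})$.*
4. *$\mathcal B$ is a Noetherian domain and has a faithful $*$-representation on a pre-Hilbert space.*

*Proof.* Write $z=e^{2\mathrm i\zeta}$ and $\varphi_j=e^{2\mathrm i\theta_j}$, and put
$$x_j=\cot(\zeta-\theta_j)=\mathrm i\,\frac{z+\varphi_j}{z-\varphi_j}.$$
These functions are fixed by $\sharp$. Their differences span a space $E$ as in Section 3, with $h$ proportional to $z/\prod_{j=0}^n(z-\varphi_j)$. After rescaling $h$, we have $h^\sharp=z^{n-1}h$. We show that $Z^{ij}\mapsto L(x_j-x_i)$ identifies $\mathcal B$ with $\mathcal B(E)$.

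Fix $i<j<k$. Put $f=x_j-x_i$, $f'=x_k-x_j$, $\alpha=\theta_j-\theta_i$ and $\beta=\theta_k-\theta_j$. We claim that
$$\cot(\zeta_1-\zeta_2)\,(f\otimes f'-f'\otimes f)=\cot\alpha\,f^{\otimes2}+\cot\beta\,f'^{\otimes2}-\cot(\alpha+\beta)\,(f+f')^{\otimes2}.\tag{9}$$
Let $t_l=\sin(\zeta-\theta_l)$. Then
$$(t_it_jt_k)f=t_k\sin\alpha,\qquad (t_it_jt_k)f'=t_i\sin\beta,\qquad (t_it_jt_k)(f+f')=t_j\sin(\alpha+\beta).$$
After multiplication by $(t_it_jt_k)^{\otimes2}$, identity (9) becomes
$$\sin\alpha\sin\beta\sin(\alpha+\beta)\cos(\zeta_1-\zeta_2)=\tfrac12\bigl(t_k^{\otimes2}\sin2\alpha+t_i^{\otimes2}\sin2\beta-t_j^{\otimes2}\sin2(\alpha+\beta)\bigr).$$
Both sides lie in the symmetric square of $\operatorname{span}(\sin\zeta,\cos\zeta)$. They agree at $(\theta_i,\theta_j)$, $(\theta_i,\theta_k)$ and $(\theta_j,\theta_k)$, so they are equal.

The operator $\partial$ is multiplication by $-\mathrm i\cot(\zeta_1-\zeta_2)$. By (9), the second line of (5) for $F=f\otimes f'-f'\otimes f$ is exactly (8). These tensors span the antisymmetric part of $E\otimes E$, and the squares $(x_j-x_i)^{\otimes2}$ span the symmetric part. Hence $\mathcal B=\mathcal B(E)$. Everything except statement 2 now follows from Theorems 3.2 and 3.4.

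Put $\mathcal A_{ij}=\mathcal A(x_j-x_i)$. The differences of three functions $x_i,x_j,x_k$ are proportional to $h'(z-\varphi_k)$, $h'(z-\varphi_i)$ and $h'(z-\varphi_j)$ for one function $h'$. Lemma 3.3 therefore gives
$$\mathcal A_{ij}\mathcal A_{jk}=\mathcal A_{ik}\mathcal A_{ij}.$$
Applying this repeatedly, we can rewrite the subspace $\mathcal V=\mathcal A_{01}\mathcal A_{12}\cdots\mathcal A_{n-1,n}$ as a product that begins with $\mathcal A_{0j}$, for any $j\ge1$. Thus $\mathcal A_{0j}\mathcal V=\mathcal V$. The $\mathcal A_{0j}$ generate $\mathcal B$ and $1\in\mathcal V$, so $\mathcal V=\mathcal B$. Bijectivity follows from the Hilbert series. ∎

Statement 3 expresses the associativity of addition. For instance, the covariant $*$-embedding $\mathcal A\to\mathcal B(\alpha_1,\alpha_2,\alpha_3)$, $L\mapsto Z^1+Z^2+Z^3$, factors through both $\mathcal B(\alpha_1+\alpha_2,\alpha_3)$ and $\mathcal B(\alpha_1,\alpha_2+\alpha_3)$.

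**Example 4.3.** Let $\alpha=\beta=\pi/4$ and $K=X+\mathrm iY$. The relations say that $K$ and $K^\dagger$ are RE matrices and that $K\circ K^\dagger=S(K^\dagger\circ K)S$. This is the braided tensor square of [Me], with the involution of [M3].

By (2), the entry $w=K_{NN}$ satisfies $ww^*=q^2w^*w$. A faithful representation is therefore necessarily unbounded. We do not study self-adjoint extensions here.

## 5. Classification of addition laws.

### 5.1. Two summands.

**Definition 5.1.** A *Hermitian addition law* is an $\tilde{\mathcal H}$-module algebra $B$ with covariant RE matrices $X,Y$ such that:

- $X+Y$ is an RE matrix;
- the map $\mathcal A\otimes\mathcal A\to B$, $a\otimes b\mapsto a(X)b(Y)$, is bijective;
- $B$ is a $*$-algebra with $X^\dagger=X$ and $Y^\dagger=Y$, and $b^*b\ne0$ for $b\ne0$.

The last inequality holds in any $*$-algebra of operators on a pre-Hilbert space.

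**Theorem 5.2.** *The Hermitian addition laws are exactly the algebras $\mathcal B(\alpha,\beta)$. The angles are determined by the pair $(X,Y)$.*

*Proof.* Each $\mathcal B(\alpha,\beta)$ is such a law, by Theorem 4.2. Conversely, let $B$ be a law. It is graded by the action of the centre of $\mathfrak{gl}_N$. After untwisting, it is a quotient of the tensor algebra of $W\otimes E$, where now $E=\mathbb CX\oplus\mathbb CY$.

*Degree two.* In each of the four components, the relations form a subspace of $E\otimes E$. As a module, $B_2\cong\mathcal A_2\oplus(\mathcal A_1\otimes\mathcal A_1)\oplus\mathcal A_2$. By (4), the relation spaces for $\pm\pm$ are lines $\mathbb Cr_\pm$, and the mixed ones have dimension three. The mixed ones contain the squares of $X$, $Y$ and $X+Y$, so they equal $\operatorname{Sym}^2E$.

Identify $E\otimes E$ with $2\times2$ matrices, and put $\varepsilon=X\otimes Y-Y\otimes X$. Write
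$$r_\pm=\tfrac12\tau_\pm\varepsilon+\sigma_\pm,\qquad \Sigma_\pm=\sigma_\pm\varepsilon,$$
with $\sigma_\pm$ symmetric. We normalize so that $\tau_\pm\in\{0,1\}$. Note that $\Sigma_\pm^2=-\det\sigma_\pm$.

Let $\varepsilon_{12},\varepsilon_{23}\colon E^{\otimes3}\to E$ be the contractions with $\varepsilon$ in the indicated places. Then
$$\begin{aligned}\varepsilon_{12}(r\otimes u)&=\tau u,&\varepsilon_{23}(r\otimes u)&=(-\tfrac\tau2+\Sigma)u,\\ \varepsilon_{23}(u\otimes r)&=\tau u,&\varepsilon_{12}(u\otimes r)&=(-\tfrac\tau2-\Sigma)u.\end{aligned}\tag{10}$$

*Degree three.* The multiplicity space of $W_{\lambda\mu}$ in $(W\otimes E)^{\otimes3}$ is $I^\lambda\otimes I^\mu\otimes E^{\otimes3}$. The quadratic relations give two subspaces $\mathsf R_{12}$ and $\mathsf R_{23}$ of it.

We use $\mu=(2,1)$ and $\lambda=(3)$ or $(2,1)$. In both cases each subspace has half the total dimension. So $\dim(\mathsf R_{12}\cap\mathsf R_{23})$ equals the codimension of their sum. This is at least the multiplicity of $W_{\lambda\mu}$ in $B_3\cong(\mathcal A\otimes\mathcal A)_3$. By (4) and the Pieri rule, that multiplicity is $2$ for $\lambda=(3)$ and $6$ for $\lambda=(2,1)$.

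The module $I^{(2,1)}$ is a complexified Euclidean plane. The $q$-eigenspaces of $S_1$ and $S_2$ in it are spanned by unit vectors $v_1,v_2$. Their orthogonal projectors $p_1,p_2$ satisfy
$$\operatorname{tr}(p_1p_2)=\kappa:=(q+q^{-1})^{-2},\qquad \tfrac14-\kappa=\tfrac14\hbar^2>0.$$
We choose signs so that $\langle v_1,v_2\rangle=\sqrt\kappa$.

*The case $\lambda=(3)$.* Let $t\in\mathsf R_{12}\cap\mathsf R_{23}$. Then $\langle v_1,t\rangle=r_+\otimes u$ and $\langle v_2,t\rangle=u'\otimes r_+$ for some $u,u'\in E$, and these two vectors determine $t$. The contractions kill the mixed relations, so $\varepsilon_{12}t=\tau_+v_1\otimes u$ and $\varepsilon_{23}t=\tau_+v_2\otimes u'$. By (10),
$$(-\tfrac{\tau_+}2+\Sigma_+)u=\sqrt\kappa\,\tau_+u',\qquad(-\tfrac{\tau_+}2-\Sigma_+)u'=\sqrt\kappa\,\tau_+u.$$
This system must have at least two independent solutions.

If $\tau_+=0$, then $\sigma_+$ is singular, so $r_+$ is a multiple of $Z\otimes Z$ for some $0\ne Z\in E$. The line $\mathbb Cr_+$ is stable under Hermitian conjugation, so we can take $Z^\dagger=Z$. Then (2) gives $Z_{NN}^*Z_{NN}=0$, which is excluded. Hence $\tau_+=1$, and the system forces
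$$\Sigma_+^2=\tfrac14-\kappa.\tag{11}$$

*The case $\lambda=(2,1)$.* View $t\in\mathsf R_{12}\cap\mathsf R_{23}$ as a $2\times2$ matrix with entries in $E^{\otimes3}$. Put $p_i^+=p_i$ and $p_i^-=1-p_i$. There are $u_\pm,u'_\pm\in E$ with
$$\operatorname{tr}(p_1^\pm t)=r_\pm\otimes u_\pm,\qquad \operatorname{tr}(p_2^\pm t)=u'_\pm\otimes r_\pm,$$
$$\varepsilon_{12}t=\sum_\pm\tau_\pm p_1^\pm\otimes u_\pm,\qquad \varepsilon_{23}t=\sum_\pm\tau_\pm p_2^\pm\otimes u'_\pm.$$
If all four vectors vanish, then $t$ has entries in $\operatorname{Sym}^3E$ and is orthogonal to $1,p_1,p_2$. Such $t$ form a space of dimension at most four. So the quadruples $(u_\pm,u'_\pm)$ fill a space of dimension at least two.

By (10), they satisfy
$$\begin{aligned}\kappa\tau_\pm u'_\pm+(1-\kappa)\tau_\mp u'_\mp&=(-\tfrac{\tau_\pm}2+\Sigma_\pm)u_\pm,\\ \kappa\tau_\pm u_\pm+(1-\kappa)\tau_\mp u_\mp&=(-\tfrac{\tau_\pm}2-\Sigma_\pm)u'_\pm.\end{aligned}\tag{12}$$
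Put $d_\pm=u_\pm-u'_\pm$ and $m_\pm=u_\pm+u'_\pm$. Computing $\operatorname{tr}t$ in two ways and symmetrizing, we also get
$$\sigma_+d_++\sigma_-d_-=0\quad\text{in the polynomial ring }\operatorname{Sym}E.\tag{13}$$

Suppose that $\tau_-=0$. Then (11) and (12) give $\kappa^2u_+=\kappa u_+$, so $u_+=u'_+=0$. Now (13) gives $u_-=u'_-$, and (12) gives $\Sigma_-u_-=0$. As $\Sigma_-\ne0$, this leaves at most one dimension, a contradiction.

So $\tau_-=1$. The sums and differences of the equations (12) are
$$(\kappa+\tfrac12)m_\pm+(1-\kappa)m_\mp=\Sigma_\pm d_\pm,\qquad \Sigma_\pm m_\pm=(\tfrac12-\kappa)d_\pm-(1-\kappa)d_\mp.\tag{14}$$
Since $\kappa\ne\frac14$, the first pair of equations determines $m_\pm$ from $d_\pm$. Thus (13) has two independent solutions $(d_+,d_-)$. This forces $\sigma_-=c\,\sigma_+$ for a scalar $c$, and $d_+=-c\,d_-$.

The first pair in (14) now gives $m_-=-m_+$ and $(2\kappa-\frac12)m_+=-c\,\Sigma_+d_-$. By (11), $\Sigma_+m_+=\frac c2d_-$. Substituting this into the second pair gives $(1-\kappa)(c+1)d_-=0$. Hence $c=-1$.

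*The angles.* We have shown that $2r_\pm=\varepsilon\mp\mathrm i\hbar Q$ with $Q$ symmetric. By (11), $\det Q=1$. Stability of $\mathbb Cr_+$ under Hermitian conjugation means that $Q$ is real.

Define $\alpha,\beta$ by $\cot\alpha=Q_{11}-Q_{12}$ and $\cot\beta=Q_{22}-Q_{12}$. Since $Q$ is definite, $\cot\alpha+\cot\beta\ne0$, so $\alpha+\beta\neq0$. The addition formula and $\det Q=1$ give $\cot(\alpha+\beta)=-Q_{12}$. Therefore $Q=Q_{\alpha\beta}$, and these are the only angles with this property.

So $B$ is a quotient of $\mathcal B(\alpha,\beta)$. The two algebras have the same Hilbert series, hence they coincide. ∎

In a braided tensor product of the two summands, $Q$ would have zero diagonal entries. This is impossible for a real matrix with $\det Q=1$, which accounts for the failure of reality in [M1, Me].

### 5.2. Three summands.

**Theorem 5.3.** *Let $X,Y,Z$ be RE matrices over an algebra for which the ordered multiplication map from $\mathcal A^{\otimes3}$ is injective. Suppose that each of the pairs*
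$$(X,Y),\quad(Y,Z),\quad(X+Y,Z),\quad(X,Y+Z)$$
*generates a Hermitian addition law. Then their angles have the form*
$$(\alpha_1,\alpha_2),\quad(\alpha_2,\alpha_3),\quad(\alpha_1+\alpha_2,\alpha_3),\quad(\alpha_1,\alpha_2+\alpha_3).$$
*In particular, the four laws cannot all be the same.*

*Proof.* By Theorem 5.2, each pair has angles. Let $x,y,z$ be the $(N,N)$ entries of $X,Y,Z$. By (2) and (8), a pair with angles $(\alpha,\beta)$ and $(N,N)$ entries $u,v$ satisfies
$$[u,v]=\mathrm i\hbar\bigl(u^2\cot\alpha+v^2\cot\beta-(u+v)^2\cot(\alpha+\beta)\bigr).\tag{15}$$
Hence all commutators of $x,y,z$ lie in the span of the six squares
$$x^2,\quad y^2,\quad z^2,\quad(x+y)^2,\quad(y+z)^2,\quad(x+y+z)^2.$$
This span also contains the anticommutators. So it contains the six linearly independent monomials $x^2,xy,xz,y^2,yz,z^2$, and the six squares are linearly independent.

Substitute (15) into the identity
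$$[x,y]+[x+y,z]=[y,z]+[x,y+z]$$
and compare coefficients. The coefficients of $x^2,y^2,z^2$ show that each of $X,Y,Z$ has the same angle in both pairs where it occurs. The coefficients of $(x+y)^2$ and $(y+z)^2$ show that the angles of $X+Y$ and $Y+Z$ are the corresponding sums.

If the four laws were the same, we would have $\alpha_1+\alpha_2=\alpha_1$. This contradicts $\alpha_2\ne0$. ∎

**Corollary 5.4.** *For $q>0$, $q\ne1$, no fixed Hermitian addition law on quantum Hermitian matrices, and in particular on $q$-Minkowski space, is associative. Addition becomes associative when each summand carries an angle that is additive modulo $\pi$. The laws $\mathcal B(\alpha,\beta)$ are the only ones, and Theorem 4.2 realizes them for any number of summands.*

## References.

[CSSW] U. Carow-Watamura, M. Schlieker, M. Scholl, S. Watamura, *Tensor representation of the quantum group $SL_q(2,\mathbb C)$ and quantum Minkowski space*, Z. Phys. C 48 (1990).

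[CG] E. Cremmer, J.-L. Gervais, *The quantum group structure associated with non-linearly extended Virasoro algebras*, Comm. Math. Phys. 134 (1990).

[DM] J. Donin, A. Mudrov, *Reflection equation, twist, and equivariant quantization*, Israel J. Math. 136 (2003).

[FO] B. Feigin, A. Odesskii, *Sklyanin elliptic algebras*, Funct. Anal. Appl. 23 (1989).

[J] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986).

[M1] S. Majid, *Braided momentum in the $q$-Poincaré group*, J. Math. Phys. 34 (1993).

[M2] S. Majid, *$q$-Euclidean space and quantum Wick rotation by twisting*, J. Math. Phys. 35 (1994).

[M3] S. Majid, *$*$-structures on braided spaces*, J. Math. Phys. 36 (1995).

[M4] S. Majid, *Quasi-$*$ structure on $q$-Poincaré algebras*, J. Geom. Phys. 22 (1997).

[Me] U. Meyer, *$q$-Lorentz group and braided coaddition on $q$-Minkowski space*, Comm. Math. Phys. 168 (1995).

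[OP] O. Ogievetsky, T. Popov, *R-matrices in rime*, Adv. Theor. Math. Phys. 14 (2010).

[OSWZ] O. Ogievetsky, W. B. Schmidke, J. Wess, B. Zumino, *$q$-deformed Poincaré algebra*, Comm. Math. Phys. 150 (1992).

[PW] P. Podleś, S. L. Woronowicz, *On the classification of quantum Poincaré groups*, Comm. Math. Phys. 178 (1996).

[Po] S. Popovych, *On $O^*$-representability and $C^*$-representability of $*$-algebras*, Houston J. Math. 36 (2010).

[Z] S. Zakrzewski, *On braided Poisson and quantum inhomogeneous groups*, Czech. J. Phys. 47 (1997).

[ZZ] A. B. Zamolodchikov, Al. B. Zamolodchikov, *Factorized S-matrices in two dimensions as the exact solutions of certain relativistic quantum field theory models*, Ann. Physics 120 (1979).
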